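# A short proof of the Souto–Storm theorem via a Weil–Petersson estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Souto and Storm described the topological dynamics of the mapping class group on the boundary of quasifuchsian space. We give a simpler proof of their theorem. Three density theorems for maximal cusps, hyperbolization and hyperbolic Dehn filling are replaced by one estimate, which we prove by Stokes' theorem: over compact subsets of the character variety, simultaneous uniformization is Lipschitz for the Weil–Petersson metric.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\Gamma$ and Teichmüller space $\mathcal T$. The group $\mathrm{Mod}(S)=\mathrm{Out}(\Gamma)$ acts on the $\mathrm{PSL}_2\mathbb C$ character variety $\mathcal X$ of $\Gamma$. Let $\mathcal Q\subset\mathcal X$ be quasifuchsian space and $\partial\mathcal Q=\overline{\mathcal Q}\setminus\mathcal Q$. Let $\mathcal C\subset\partial\mathcal Q$ be the set of representations whose quotient manifold has no conformally compact end.

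**Theorem 1** (Souto–Storm [SS, Theorem 1.1]).

1. *The set $\overline{\mathcal C}$ is $\mathrm{Mod}(S)$-invariant, perfect, and nowhere dense in $\partial\mathcal Q$.*
2. *The action of $\mathrm{Mod}(S)$ on $\overline{\mathcal C}$ is topologically transitive.*
3. *The points $\rho\in\partial\mathcal Q$ with $\overline{\mathcal C}\subset\overline{\mathrm{Mod}(S)\cdot\rho}$ form a dense $G_\delta$ subset of $\partial\mathcal Q$.*

**The known proof.** I know of no proof other than the original one; see [CMS] for a recent survey. That proof shows that one-sided maximal cusps are dense in $\partial\mathcal Q$ and, in four separate cases, that full maximal cusps are dense in $\mathcal C$. For this it uses the density theorems of McMullen [Mc], Canary–Culler–Hersonsky–Shalen [CCHS] and Canary–Hersonsky [CH], together with results on strong convergence. It then glues maximal cusps to an auxiliary manifold supplied by Thurston's hyperbolization theorem, and applies hyperbolic Dehn filling.

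**What is new.** Of these tools we quote only the results on strong convergence. We construct no auxiliary manifolds and never use full maximal cusps. The proof rests on the following estimate for Bers' parametrization $Q:\mathcal T\times\mathcal T\to\mathcal Q$. Fix any Riemannian metric on a smooth neighbourhood of $\overline{\mathcal Q}$ in $\mathcal X$.

**Theorem 2.** *For every compact $K\subset\overline{\mathcal Q}$ there is a constant $C$ such that*
$$\|dQ(u)\|\le C\,\|u\|_{\mathrm{WP}}$$
*for every tangent vector $u$ to $\mathcal T\times\mathcal T$ at a point of $Q^{-1}(K)$.*

The Weil–Petersson (WP) metric does not depend on the marking, and a short curve can be pinched along a short WP path. So if a quasifuchsian group with a short boundary curve is close to $\rho$ in one marking and to $\sigma$ in another, then so is the pinched group. It therefore suffices to join $\rho$ to $\sigma$ by orbits *inside* $\mathcal Q$, and Dehn twists do this.

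The proof also identifies $\overline{\mathcal C}$ with the closed set
$$\mathcal D=\{\lim Q(X_n,Y_n)\ :\ \operatorname{sys}X_n\to0,\ \operatorname{sys}Y_n\to0\}\subset\partial\mathcal Q,$$
where $\operatorname{sys}$ denotes the length of a shortest closed geodesic.

**Sources of ideas.** The integration by parts in §3 is that of Calabi and Weil, with the boundary term of Hodgson–Kerckhoff [HK]. Brock and Bromberg [BB] applied it to the visual extension of Ahlfors, Thurston and Reimann, using the $L^\infty$ norm of the Beltrami differential. Related $L^2$ bounds for drilling are in [BrB]. Our addition is the bound for the boundary term by the WP norm. The route from Baire's theorem and Sullivan rigidity to the density of cusps is McMullen's [Mc]. Dehn twist iteration is viewed from both ends in [KT] and [CS]. The final Baire argument is that of [SS].

## 2. Quoted results

Points of $\overline{\mathcal Q}$ are discrete and faithful. We lift convergent sequences in $\overline{\mathcal Q}$ to convergent sequences of homomorphisms. The domain of discontinuity of $\rho(\Gamma)$ is $\Omega(\rho)$. A *curve* is an essential simple closed curve up to isotopy, and $\ell_X$ denotes hyperbolic length on $X$, summed over components for a multicurve.

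All mapping classes that we construct preserve orientation. Every statement has a mirror version, in which the two factors of $\mathcal T\times\mathcal T$ are exchanged.

**(A) Bers slices** [B1, B2]. The map $Q$ is a diffeomorphism, and $\phi\,Q(X,Y)=Q(\phi X,\phi Y)$. The domain of discontinuity of $Q(X,Y)$ consists of two discs $\Omega^+$ and $\Omega^-$, which cover $X$ and the mirror image of $Y$. Each $\gamma\in\Gamma$ has translation length at most $2\min(\ell_X(\gamma),\ell_Y(\gamma))$ in $\mathbb H^3$.

Put $B_Y=Q(\mathcal T\times\{Y\})$ and $B^X=Q(\{X\}\times\mathcal T)$. There are a bounded domain $U\subset\mathbb C^{3g-3}$ and an injective holomorphic map $h:\mathbb C^{3g-3}\to\mathcal X$ with $h(U)=B_Y$. Thus $\overline{B_Y}$ is compact and $\partial B_Y:=\overline{B_Y}\setminus B_Y=h(\partial U)$. Every point of $\partial B_Y$ lies in $\partial\mathcal Q$ and has a conformally compact end.

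**(B) Uniqueness of maximal cusps** ([Ma]; see also [BBCM, §7]). For a pants decomposition $P$, at most one point of $\overline{B_Y}$ makes every curve of $P$ parabolic.

By (A), this point exists and is the limit of $Q(X,Y)$ as $\ell_X(P)\to0$. We denote it by $Q(P,Y)$, and define $Q(X,P)\in\partial B^X$ in the same way.

**(C) Ends** [A, Bo]. For $\rho\in\overline{\mathcal Q}$, the quotient $\Omega(\rho)/\rho(\Gamma)$ is a finite union of hyperbolic surfaces of finite area. Its compact components correspond to the conformally compact ends, and are covered by $\rho(\Gamma)$-invariant components of $\Omega(\rho)$. The parabolic curves form two multicurves, one for each end, and the multicurve of a conformally compact end is empty. In particular, $\rho$ has finitely many parabolic curves, and if two of them cross then $\rho\in\mathcal C$.

**(D) Sullivan rigidity** [Su]. Suppose a quasiconformal homeomorphism of the sphere conjugates a finitely generated Kleinian group into $\mathrm{PSL}_2\mathbb C$ and is conformal on its domain of discontinuity. Then it is a Möbius transformation.

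**(E) Pinching paths** [W, §4]. For $X\in\mathcal T$ and a multicurve $A$, there is a smooth path $X(t)$, $0\le t<1$, starting at $X$ and of WP length at most $\sqrt{2\pi\ell_X(A)}$, such that $\ell_{X(t)}(A)\to0$ as $t\to1$.

**(F) Strong convergence.** Call a convergent sequence $\rho_n\to\rho$, with $\rho_n\in\mathcal Q$, *regular* if each compact subset of $\Omega(\rho)$ lies in $\Omega(\rho_n)$ for all large $n$.

- **(F1)** If $\rho$ has no parabolics, every sequence in $\mathcal Q$ converging to $\rho$ is regular.
- **(F2)** Every $\rho\in\overline{\mathcal Q}$ is the limit of a regular sequence.

Both statements are trivial if $\Omega(\rho)$ is empty. Otherwise, they follow from the fact that strong (algebraic and geometric) convergence of quasifuchsian groups implies Hausdorff convergence of limit sets [KT]. In (F1) the convergence is strong by [AC, Theorem 3.1]. In (F2), $\rho$ is a strong limit of geometrically finite representations [BBES, Corollary 3.2]. Each of these is a strong limit of quasifuchsian ones [BBES, Theorem 3.4], and we take a diagonal sequence.

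Statement (F2) is a deep result, and we do not reprove it. The proof in [SS] relies on the same corollary of [BBES].

## 3. The Lipschitz estimate

### Proof of Theorem 2

Let $\rho=Q(X,Y)$, let $\Gamma$ act through $\rho$, and write $\Omega=\Omega(\rho)$. Represent $u$ by a harmonic Beltrami differential $\mu$, so that
$$\|u\|_{\mathrm{WP}}^2=\int_{\Omega/\Gamma}|\mu|^2\,dA,$$
where $dA$ is hyperbolic area. Lift $\mu$ to $\Omega$ and extend it by zero to the sphere.

Let $\mathfrak g=\mathfrak{sl}_2\mathbb C$ be the space of holomorphic vector fields on the sphere. Differentiating the normalized quasiconformal maps with dilatation $t\mu$ gives a continuous vector field $v$ with $\bar\partial v=\mu$. The vector $dQ(u)$ is represented by the cocycle
$$c(\gamma)=v-\gamma_*v\in\mathfrak g .$$
We are free to add an element of $\mathfrak g$ to $v$, since this changes $c$ by a coboundary.

**Step 1: extension to $\mathbb H^3$.** The visual metric from $x\in\mathbb H^3$ gives a probability measure $m_x$ on the sphere and a Hermitian $L^2$ product $\langle\cdot,\cdot\rangle_x$ on vector fields. Let $s(x)\in\mathfrak g$ be the orthogonal projection of $v$ to $\mathfrak g$ for this product. The map $s$ is smooth, and its construction is natural under $\mathrm{PSL}_2\mathbb C$. Hence
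$$s(\gamma x)=\gamma_*s(x)+c(\gamma).\tag{1}$$
So $\omega=ds$ is a closed, equivariant, $\mathfrak g$-valued 1-form. Its norm at $x$ is taken with respect to $\langle\cdot,\cdot\rangle_x$.

Let $o$ be the centre of the ball model, with stabilizer $\mathrm{SO}(3)$. Identify $\mathfrak g$ with $\mathbb C^3$ using the unit speed rotations $e_1,e_2,e_3$ about the coordinate axes. After multiplying all the products by one constant, this basis is orthonormal at $o$. Write $\omega=\sum\omega_k\,dx_k$ in normal coordinates at $o$, and regard $\omega(o)$ as a complex $3\times3$ matrix $(\omega_{kl})$.

Let $V_j$ be the irreducible representation of $\mathrm{SO}(3)$ of dimension $2j+1$. By Frobenius reciprocity, the $L^2$ vector fields on the sphere decompose as $V_1\oplus V_2\oplus V_3\oplus\cdots$, with $V_1=\mathfrak g$. The matrices decompose as $V_0\oplus V_1\oplus V_2$: scalar, skew, and symmetric traceless.

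The map $v\mapsto\omega(o)$ is bounded, complex linear and equivariant, and it kills $\mathfrak g$. By Schur's lemma, $\omega(o)$ is *symmetric and traceless* and depends only on the $V_2$-component $v_2$ of $v$. The operator $\bar\partial$ is equivariant and has kernel $\mathfrak g$. So it is injective on $V_2$, and $\bar\partial v_2$ is the $V_2$-component of $\mu$. This proves
$$|\omega(x)|^2\le C_0\int|\mu|^2\,dm_x\tag{2}$$
at $x=o$, with an absolute constant $C_0$. By naturality, (2) holds for all $x$.

**Step 2: the energy density is exact.** Define a $\Gamma$-invariant real 2-form by
$$\theta(\xi,\eta)=\operatorname{Im}\langle\omega(\xi),\omega(\eta)\rangle_x,\qquad\text{that is,}\qquad\theta=\frac1{2i}\sum_{k,l}\langle\omega_k,\omega_l\rangle_x\,dx_k\wedge dx_l .$$
Then $|\theta|\le|\omega|^2$.

The field $ie_j$ generates unit speed translation along the $j$th axis. It acts on $\mathfrak g$ by the Hermitian operator $a\mapsto i\,e_j\times a$. So for fixed $a,b\in\mathfrak g$ we have $\partial_j\langle a,b\rangle_x=\pm2i\langle e_j\times a,b\rangle_o$ at $x=o$, with a universal sign.

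Since $d\omega=0$, only these derivatives contribute to $d\theta$. With $\epsilon_{jkl}$ the sign of the permutation, we get at $o$
$$d\theta=\pm\sum_{j,k,l}\epsilon_{jkl}\langle e_j\times\omega_k,\omega_l\rangle\,\mathrm{vol}
=\pm\Big(|\operatorname{tr}\omega|^2-\sum_{k,l}\omega_{kl}\overline{\omega_{lk}}\Big)\mathrm{vol}
=\mp|\omega|^2\,\mathrm{vol}.$$
By naturality, $d\theta=\mp|\omega|^2\,\mathrm{vol}$ everywhere.

**Step 3: the boundary term.** For $R\ge1$, let $N_R$ be the closed $R$-neighbourhood of the convex hull of the limit set, and let $\Sigma=N_{R+1}\setminus N_R$. Choose an invariant 1-Lipschitz function $\chi\ge0$ equal to $1$ on $N_R$ and to $0$ outside $N_{R+1}$. The form $\chi\theta$ has compact support in $\mathbb H^3/\Gamma$. Stokes' theorem and (2) give
$$\int_{N_R/\Gamma}|\omega|^2\le\int_{\Sigma/\Gamma}|\omega|^2\le C_0\int_{(\Sigma\times\Omega)/\Gamma}|\mu(\zeta)|^2\,dm_x(\zeta)\,dx=C_0\int_{\Omega/\Gamma}|\mu|^2J\,dA,$$
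where
$$J(\zeta)=\int_\Sigma\frac{dm_x}{dA}(\zeta)\,dx .$$
The last equality comes from choosing a fundamental domain in the factor $\Omega$ instead of the factor $\Sigma$.

We claim that $J$ is bounded in terms of $R$ alone. Its definition is Möbius invariant. So we may assume that $\zeta=\infty$, and that the component of $\Omega$ containing it is the image of $\{|z|>1\}\cup\{\infty\}$ under a conformal map $z+O(1/z)$. By Koebe's theorem, the limit set lies in $\{|z|\le2\}$. In upper half-space coordinates $x=(z,y)$, the set $\Sigma$ therefore lies in the half-ball of radius $2e^{R+1}$ about the origin. Also $\frac{dm_x}{dA}(\infty)=y^2/4\pi$ and $dx=y^{-3}\,d^2z\,dy$. Thus
$$J(\infty)=\frac1{4\pi}\int_\Sigma d^2z\,\frac{dy}y\le e^{2R+2}\sup_\lambda\operatorname{length}(\lambda\cap\Sigma),$$
where $\lambda$ ranges over vertical geodesics.

By convexity, $\lambda\cap\Sigma$ has at most two components. Outside $N_R$, nearest point projection to the convex hull multiplies lengths by at most $1/\cosh R$. So a geodesic segment of length $L$ in $\Sigma$ satisfies $L\le2(R+1)+L/\cosh R$, which bounds $L$. This proves the claim, and hence
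$$\int_{N_R/\Gamma}|\omega|^2\le C(R)\,\|u\|_{\mathrm{WP}}^2 .\tag{3}$$

**Step 4: from energy to the cocycle.** By compactness of $K$, it suffices to treat quasifuchsian $\rho$ in a small neighbourhood of one discrete faithful homomorphism $\rho_0$. Fix finitely many generators of $\Gamma$. Let $\mathbb B_1$ be the unit ball about $o$. Choose a ball $\mathbb B\supset\mathbb B_1$ containing $\rho(\gamma)\mathbb B_1$ for every generator $\gamma$ and every such $\rho$. Two bounds hold uniformly in $\rho$.

- We have $\mathbb B\subset N_R$ for a fixed $R$. Indeed, take an element that is loxodromic for $\rho_0$. Its axis varies continuously with $\rho$ and lies in the convex hull.
- The projection $\mathbb B\to\mathbb H^3/\rho(\Gamma)$ has bounded multiplicity. Indeed, a fixed neighbourhood of the identity meets each $\rho(\Gamma)$ trivially: by Jørgensen's inequality, an element very near the identity would commute with all the generators.

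So (3) gives $\int_{\mathbb B}|ds|^2\le C\|u\|_{\mathrm{WP}}^2$. Here we may use a fixed norm on $\mathfrak g$, since the norms at points of $\mathbb B$ are uniformly comparable.

Add an element of $\mathfrak g$ to $v$ so that $s$ has mean zero on $\mathbb B$. The Poincaré inequality gives $\int_{\mathbb B}|s|^2\le C'\|u\|_{\mathrm{WP}}^2$. Averaging (1) over $x\in\mathbb B_1$ then gives $|c(\gamma)|\le C''\|u\|_{\mathrm{WP}}$ for each generator. Since the projection from homomorphisms to $\mathcal X$ is smooth near $\rho_0$, this bounds $\|dQ(u)\|$. ∎

### Pinching

Suppose $q_n=Q(X_n,Y_n)\to\rho$. Let $A_n^+$ and $A_n^-$ be multicurves, possibly empty, with
$$\ell_{X_n}(A_n^+)+\ell_{Y_n}(A_n^-)\to0 .$$
Choose paths $X_n(t)$ and $Y_n(t)$ as in (E), constant when the multicurve is empty.

**Lemma 3.** *For large $n$ the limit $\hat q_n=\lim_{t\to1}Q(X_n(t),Y_n(t))$ exists, and $\hat q_n\to\rho$. If also $\phi_nq_n\to\sigma$ for orientation-preserving mapping classes $\phi_n$, then $\phi_n\hat q_n\to\sigma$.*

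*Proof.* Apply Theorem 2 to the part of $\overline{\mathcal Q}$ in a compact ball about $\rho$. Until it leaves this ball, the path $Q(X_n(t),Y_n(t))$ has length at most $C$ times its WP length, which tends to zero. So for large $n$ the path never leaves the ball, and its total length tends to zero. This proves the first assertion. Since $\phi_n$ is a WP isometry, the same argument applies to the translated paths. ∎

We say that $\hat q_n$ is obtained by *pinching* $A_n^\pm$. These curves are parabolic in $\hat q_n$, by (A). If only $A_n^+$ is nonempty, then $\hat q_n\in\partial B_{Y_n}$. If only $A_n^-$ is nonempty, then $\hat q_n\in\partial B^{X_n}$. If both are nonempty, then $\hat q_n\in\mathcal D$.

## 4. Finding short curves

**Lemma 4.** *Let $\rho_n=Q(X_n,Y_n)\to\rho$ be regular. After passing to a subsequence, one of the following holds.*

- *(i) $X_n$ converges in $\mathcal T$, and $\rho\notin\mathcal C$.*
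- *(ii) $\operatorname{sys}X_n\to0$, and $\rho$ has a parabolic.*
- *(iii) There are $X_n'\in\mathcal T$ and pants decompositions $P_n$ with $\ell_{X_n'}(P_n)\to0$, such that $Q(X_n',Y_n)$ is a regular sequence converging to $\rho$.*

*Moreover, if $\rho\notin\mathcal C$, then $(X_n)$ or $(Y_n)$ has a convergent subsequence.*

*Proof.* Write $\Omega(\rho_n)=\Omega_n^+\sqcup\Omega_n^-$. After passing to a diagonal subsequence, each component $\Delta$ of $\Omega(\rho)$ is either *upper* or *lower*: each compact subset of $\Delta$ eventually lies in $\Omega_n^+$, or each eventually lies in $\Omega_n^-$.

Suppose $\Delta$ is upper. The Schwarz lemma, applied to an exhaustion of $\Delta$ by relatively compact domains, gives
$$\limsup_n\ell_{X_n}(\gamma)\le d_\Delta(z,\rho(\gamma)z)$$
whenever $z\in\Delta$ and $\rho(\gamma)\Delta=\Delta$. Here $d_\Delta$ is the hyperbolic distance in $\Delta$. By (C) there are two cases. If $\Delta$ covers a compact component of $\Omega(\rho)/\rho(\Gamma)$, then $\ell_{X_n}(\gamma)$ is bounded for every $\gamma\in\Gamma$, which gives (i). Otherwise the component has a cusp, so $\ell_{X_n}(\gamma)\to0$ for some $\gamma\ne1$, which gives (ii). The compact case and its mirror version also prove the last assertion.

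Suppose now that no component is upper. By the Bers constant and the collar lemma, $X_n$ has a pants decomposition $P_n$ with disjoint collars of modulus at least $m=m(g)>0$. Stretch these collars by a factor $k$. This is a $k$-quasiconformal map to a surface $X_{n,k}$ on which each curve of $P_n$ has length at most $\pi/(km)$. It induces a $k$-quasiconformal homeomorphism $f_{n,k}$ of the sphere that fixes $0,1,\infty$, is conformal on $\Omega_n^-$, and conjugates $\rho_n$ to $Q(X_{n,k},Y_n)$.

For fixed $k$ these maps form a normal family. Any limit as $n\to\infty$ conjugates $\rho(\Gamma)$ into $\mathrm{PSL}_2\mathbb C$ and is conformal on $\Omega(\rho)$. By (D), it is the identity. So if $k(n)\to\infty$ slowly enough, then $f_{n,k(n)}\to\mathrm{id}$ uniformly, and $X_n'=X_{n,k(n)}$ satisfies (iii). ∎

## 5. Joining Bers boundaries

The next two lemmas are classical. We include their proofs.

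**Lemma 5.** *Points without parabolics are dense in $\partial B_Y$.*

*Proof.* Take $h$ and $U$ from (A). For $\gamma\ne1$, the holomorphic function $F=\operatorname{tr}^2_\gamma\circ h-4$ has no zero in $U$. By Baire's theorem, it suffices to show that $F$ cannot vanish identically on $W\cap\partial U$, for any open ball $W$ meeting $\partial U$.

If it did, the connected set $W\setminus F^{-1}(0)$ would meet $U$ and miss $\partial U$. It would then lie in $U$, so $W\subset\overline U$. By the open mapping theorem, $F$ takes small negative values on $W$. At such a point $\gamma$ is elliptic, which is impossible for a discrete faithful representation of $\Gamma$. ∎

Let $T_P$ be the product of the right Dehn twists about the curves of a pants decomposition $P$.

**Lemma 6.** *For all $X,Y\in\mathcal T$, we have $Q(T_P^nX,Y)\to Q(P,Y)$ as $n\to\pm\infty$.*

*Proof.* Put $\rho_n=Q(T_P^nX,Y)$. By (A) and (B), it suffices to show that every subsequential limit $\rho$ makes each curve of $P$ parabolic. Since $\rho_n\circ T_P^n=Q(X,T_P^{-n}Y)$ lies in the precompact set $B^X$, the trace of $\rho_n(T_P^n\gamma)$ is bounded for each $\gamma$.

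Let $a\in\Gamma$ represent a curve of $P$. In the pants subgroups on the two sides of its axis, choose elements $b$ and $b'$ not commuting with $a$. After inverting $a$ if necessary, $T_P^n(bb')$ is conjugate to $b\,a^nb'a^{-n}$.

Suppose $\rho(a)$ is loxodromic. Along the subsequence, normalize so that $\rho_n(a)=\operatorname{diag}(\lambda_n,\lambda_n^{-1})$, with $\lambda_n\to\lambda$ and $|\lambda|>1$. In terms of the entries of $\rho_n(b)$ and $\rho_n(b')$, the trace of $\rho_n(b\,a^nb'a^{-n})$ is, up to sign,
$$b_{11}b'_{11}+b_{22}b'_{22}+b_{21}b'_{12}\lambda_n^{2n}+b_{12}b'_{21}\lambda_n^{-2n}.$$
By discreteness, neither $\rho(b)$ nor $\rho(b')$ shares a fixed point with $\rho(a)$. So the off-diagonal entries have nonzero limits, and the trace is unbounded. This is a contradiction. ∎

We now recover McMullen's theorem, for cusps of any one topological type.

**Lemma 7.** *For each pants decomposition $P$, the points $Q(\phi P,Y)$, with $\phi$ orientation-preserving, are dense in $\partial B_Y$.*

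*Proof.* Let $\rho=\lim Q(X_n,Y)\in\partial B_Y$ have no parabolics. The sequence is regular by (F1), and only case (iii) of Lemma 4 is possible. Pinching $P_n$ gives $Q(P_n,Y)\to\rho$. So by Lemma 5 the points $Q(P',Y)$, over all pants decompositions $P'$, are dense.

Fix $P'$, and take $Z_k\in\mathcal T$ with $\ell_{Z_k}(P)\to0$. By Lemma 6 there are powers $\phi_k$ of $T_{P'}$ with $Q(\phi_kZ_k,Y)\to Q(P',Y)$. Pinching $\phi_kP$ gives $Q(\phi_kP,Y)\to Q(P',Y)$. ∎

**Lemma 8.** *For any $X,Y\in\mathcal T$, $\rho\in\partial B_Y$ and $\sigma\in\partial B^X$, there are orientation-preserving mapping classes $\phi_n$ with*
$$Q(\phi_nX,Y)\to\rho\qquad\text{and}\qquad Q(X,\phi_n^{-1}Y)\to\sigma .$$

*Proof.* The pairs $(\rho,\sigma)$ with this property form a closed set. By Lemma 7 and its mirror version, we may therefore assume that $\rho=Q(P,Y)$ and $\sigma=Q(X,\psi^{-1}P)$ for some $P$ and some orientation-preserving $\psi$. Put $\phi_n=T_P^n\psi$, so that $\phi_n^{-1}=T_{\psi^{-1}P}^{-n}\psi^{-1}$. Both limits follow from Lemma 6. ∎

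## 6. Proof of Theorem 1

**Step 1.** *Every $\rho\in\partial\mathcal Q$ is a limit of points $Q(X_n,Y_n)$ with $\operatorname{sys}X_n\to0$ or $\operatorname{sys}Y_n\to0$. Moreover, $\mathcal C\subset\mathcal D$.*

Take a regular sequence converging to $\rho$, by (F2). Apply Lemma 4 to the first coordinate and then to the second, replacing the coordinate when case (iii) occurs. In cases (ii) and (iii), the systole of the resulting coordinate tends to zero. Case (i) cannot occur both times, because $\rho\notin\mathcal Q$. It cannot occur at all if $\rho\in\mathcal C$.

**Step 2.** *Every $\rho\in\mathcal D$ is a limit of points of $\mathcal C\setminus\{\rho\}$. Hence $\overline{\mathcal C}=\mathcal D$, and this set is perfect.*

Write $\rho=\lim Q(X_n,Y_n)$ with both systoles tending to zero, and let $\beta_n$ be a shortest curve of $Y_n$. Pinch a shortest curve of $X_n$ and apply Lemma 5. This gives points $\rho_n\in\partial B_{Y_n}$ without parabolics such that $\rho_n\to\rho$.

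Let $E_n$ be the finite set consisting of $\beta_n$ and the parabolic curves of $\rho$. No curve of $E_n$ is parabolic near $\rho_n$. So Lemma 7 gives pants decompositions $P_n$, containing no curve of $E_n$, with $Q(P_n,Y_n)\to\rho$. By (B) there are $Z_n\in\mathcal T$ with $\ell_{Z_n}(P_n)\to0$ and $q_n=Q(Z_n,Y_n)\to\rho$.

Pinch $P_n$ on $Z_n$ and $\beta_n$ on $Y_n$ to get $\hat q_n\to\rho$. Since $\beta_n\notin P_n$, it crosses a curve of $P_n$, so $\hat q_n\in\mathcal C$ by (C). Since the curves of $P_n$ are not parabolic in $\rho$, we have $\hat q_n\ne\rho$.

**Step 3.** *The set $\mathcal D$ is nowhere dense in $\partial\mathcal Q$.*

By Step 1 and pinching, the union of all the sets $\partial B_Y$ and $\partial B^X$ is dense in $\partial\mathcal Q$. By Lemma 5, so is the set of points of this union that have no parabolics. Such a point $\rho$ has a conformally compact end, and every sequence $Q(X_n,Y_n)\to\rho$ is regular by (F1). The last assertion of Lemma 4 shows that $\rho\notin\mathcal D$.

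Since $\mathcal C$ is invariant by definition, part 1 of the theorem is proved.

**Step 4.** *For $\rho\in\partial\mathcal Q$ and $\sigma\in\mathcal D$, there are $\tau_n\in\partial\mathcal Q$ and mapping classes $\phi_n$ with $\tau_n\to\rho$ and $\phi_n^{-1}\tau_n\to\sigma$. If $\rho\in\mathcal D$, we can take $\tau_n\in\mathcal D$.*

By Step 1 and symmetry, we may write $\rho=\lim Q(X_n,Y_n)$ with $\operatorname{sys}X_n\to0$. If $\rho\in\mathcal D$, we also arrange that $\operatorname{sys}Y_n\to0$. Write $\sigma=\lim Q(X_n',Y_n')$ with both systoles tending to zero.

Pinching shortest curves of $X_n$ and of $Y_n'$ gives points of $\partial B_{Y_n}$ tending to $\rho$ and points of $\partial B^{X_n'}$ tending to $\sigma$. Lemma 8, applied for each $n$ to the pair $(X_n',Y_n)$, then gives $\phi_n$ with
$$q_n:=Q(\phi_nX_n',Y_n)\to\rho,\qquad\phi_n^{-1}q_n=Q(X_n',\phi_n^{-1}Y_n)\to\sigma .$$
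We have $\operatorname{sys}(\phi_nX_n')=\operatorname{sys}X_n'\to0$. Pinch a shortest curve of $\phi_nX_n'$ and, if $\rho\in\mathcal D$, also one of $Y_n$. By Lemma 3, the points $\tau_n=\hat q_n$ are as required.

**Conclusion.** Apply Step 4 with $\rho,\sigma\in\mathcal D=\overline{\mathcal C}$. It shows that, given two nonempty open subsets of $\overline{\mathcal C}$, some translate of one meets the other. This is part 2.

For part 3, let $O_j$ run over those members of a countable base of $\partial\mathcal Q$ that meet $\overline{\mathcal C}$. Then
$$\{\rho\in\partial\mathcal Q:\overline{\mathcal C}\subset\overline{\mathrm{Mod}(S)\cdot\rho}\}=\bigcap_j\mathrm{Mod}(S)\cdot O_j .$$
Each set on the right is open, and it is dense by Step 4. Since $\partial\mathcal Q$ is locally compact, Baire's theorem shows that the intersection is a dense $G_\delta$. ∎

## References

- [A] L. Ahlfors, *Finitely generated Kleinian groups*, Amer. J. Math. 86 (1964).
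- [AC] J. Anderson, R. Canary, *Cores of hyperbolic 3-manifolds and limits of Kleinian groups II*, J. London Math. Soc. 61 (2000).
- [B1] L. Bers, *Simultaneous uniformization*, Bull. Amer. Math. Soc. 66 (1960).
- [B2] L. Bers, *On boundaries of Teichmüller spaces and on Kleinian groups I*, Ann. of Math. 91 (1970).
- [Bo] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986).
- [BrB] M. Bridgeman, K. Bromberg, *$L^2$-bounds for drilling short geodesics in convex co-compact hyperbolic 3-manifolds*, arXiv:2112.02724.
- [BB] J. Brock, K. Bromberg, *Geometric inflexibility and 3-manifolds that fiber over the circle*, J. Topol. 4 (2011).
- [BBCM] J. Brock, K. Bromberg, R. Canary, Y. Minsky, *Local topology in deformation spaces of hyperbolic 3-manifolds*, Geom. Topol. 15 (2011).
- [BBES] J. Brock, K. Bromberg, R. Evans, J. Souto, *Tameness on the boundary and Ahlfors' measure conjecture*, Publ. Math. IHÉS 98 (2003); arXiv:math/0211022.
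- [CCHS] R. Canary, M. Culler, S. Hersonsky, P. Shalen, *Approximation by maximal cusps in boundaries of deformation spaces of Kleinian groups*, J. Differential Geom. 64 (2003).
- [CH] R. Canary, S. Hersonsky, *Ubiquity of geometric finiteness in boundaries of deformation spaces of hyperbolic 3-manifolds*, Amer. J. Math. 126 (2004).
- [CS] R. Canary, P. Storm, *The curious moduli spaces of unmarked Kleinian surface groups*, Amer. J. Math. 134 (2012).
- [CMS] D. Chasteen-Boyd, S. Maloni, S. Schlich, *Dynamics and geometry of character varieties for surface groups*, arXiv:2607.06473.
- [HK] C. Hodgson, S. Kerckhoff, *Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery*, J. Differential Geom. 48 (1998).
- [KT] S. Kerckhoff, W. Thurston, *Non-continuity of the action of the modular group at Bers' boundary of Teichmüller space*, Invent. Math. 100 (1990).
- [Ma] B. Maskit, *On boundaries of Teichmüller spaces and on Kleinian groups II*, Ann. of Math. 91 (1970).
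- [Mc] C. McMullen, *Cusps are dense*, Ann. of Math. 133 (1991).
- [SS] J. Souto, P. Storm, *Dynamics of the mapping class group action on the variety of $\mathrm{PSL}_2\mathbb C$ characters*, Geom. Topol. 10 (2006), 715–736.
- [Su] D. Sullivan, *On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions*, in Ann. of Math. Studies 97 (1981).
- [W] S. Wolpert, *Behavior of geodesic-length functions on Teichmüller space*, J. Differential Geom. 79 (2008).
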